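\documentclass{amsart}
\usepackage{amsmath,amssymb}

\def\spec#1#2{\medskip\noindent\textbf{#1.} \emph{#2}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\sph}{\mathbb S}
\newcommand{\HH}{{\rm H}}
\newcommand{\PD}{{\rm PD}}
\newcommand{\DD}{\mathcal D}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\colim}{\operatorname{colim}}

\title{Linear models of Poincar\'e duality complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify $\PD^n$--complexes with arbitrary fundamental group by a Postnikov $k$--type, a module over it, $j-1$ module maps and a twisted fundamental class, for all $j,k\geq1$ and $3\leq n\leq 2(j+1)k+2$. All nonsingular data of this kind are realized, and the bound on $n$ is sharp for every $j$ and $k$. Thus the $(n-2)$--type in the theorem of Baues and Bleile can be replaced by the $\lceil (n-2)/4\rceil$--type and a single module. In dimensions up to six, the fundamental group and the chain complex of the universal cover take its place.
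\end{abstract}

\maketitle

\section*{Introduction}
A Poincar\'e duality complex of formal dimension $n$, or $\PD^n$--complex, shares with a closed manifold the duality between homology and cohomology. One therefore expects that it can be described by far less information than a general complex of the same dimension. The problem is to find such a description, as algebraic as possible, and to decide which data occur.

For $n=3$, Hendriks \cite{Hendriks} classified $\PD^3$--complexes by the fundamental group, the orientation character and the image of the fundamental class in group homology. Turaev \cite{Turaev} determined the triples which occur. Baues and Bleile \cite[Theorem 3.1]{BB} extended the classification to all $n\geq3$ by using the Postnikov $(n-2)$--type in place of the fundamental group. Their functor to fundamental triples is full and reflects isomorphisms. They observed that the $[n/2]$--type with the ordinary fundamental class does not suffice, and asked what has to be added. They also gave models based on chain complexes for $n=3$ and $n=4$. Bleile, Bokor and Hillman \cite{BBH} solved the realization problem when the universal cover is $(n-2)$--connected.

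More is known in the simply connected case. St\"ocker \cite{Stoecker} treated $\PD^5$--complexes, and Wall \cite{Wall} and Zhubr \cite{Zhubr} treated $6$--manifolds. Rationally, a closed $k$--connected manifold of dimension at most $4k+2$ is determined by its cohomology ring, by Miller's theorem \cite{Miller}. From dimension $4k+3$ on, one also needs the Bianchi--Massey tensor of Crowley and Nordstr\"om \cite{CN}.

In this paper we start from the $k$--type $T$ of a $\PD^n$--complex $X$, where $k\geq1$ is arbitrary. The suspension spectra of the fibres of $X\to T$ form a module $D$ over $T$. For $k=1$ one may use the chain complex of the universal cover instead. A \emph{linear system of length $j$} consists of $T$, $D$ and $j-1$ module maps out of $D$, which serve as higher diagonals. It determines a space $Z$. A \emph{linear triple} is a linear system together with a twist $\omega$ on $Z$ and a class $t$ in $\omega$--twisted homology of $Z$. The homology theory is given by the Postnikov section $\tau_{\leq r}\sph$ of the sphere spectrum, with $r=\max(0,n-(j+1)k-2)$. The triple is \emph{nonsingular} if $\pi_1T$ is finitely presented and $t$ makes the chain complex of $D$ self--dual.

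We construct a functor $\tau_{k,j}$ from $\PD^n$--complexes to nonsingular linear triples. It is defined on the $(r+1)$--connected maps which preserve the twisted fundamental class. These include all homotopy equivalences and, when $r=0$, all maps of degree one.

\spec{Theorem \ref{main}}{Let $j,k\geq1$ and $3\leq n\leq2(j+1)k+2$. Then $\tau_{k,j}$ is full and representative, and it reflects isomorphisms.}

\medskip

Here \emph{representative} means essentially surjective. So the theorem is both a classification and a realization theorem, with no hypothesis on the fundamental group or the connectivity of $X$. For $j=1$ there are no diagonals at all.

\spec{Corollary \ref{quarter}}{For $n\geq3$ and $k=\lceil(n-2)/4\rceil$, homotopy types of $\PD^n$--complexes correspond bijectively to isomorphism classes of nonsingular triples $((T,D),\omega,t)$, where $T$ is a $k$--type and $D$ an augmented module over $T$.}

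\medskip

The range $n\leq4k+2$ is that of Miller's theorem. At the other extreme, $k=1$ gives models built on chain complexes over the group ring in every dimension (Corollary \ref{chains}). For $n\leq6$ the two cases meet, and the linear system is just a group and a chain complex (Corollary \ref{six}). Our second result shows that the range cannot be enlarged.

\spec{Theorem \ref{sharp}}{For all $j,k\geq1$ there are closed $k$--connected stably framed manifolds of dimension $2(j+1)k+3$ which are not homotopy equivalent, although their linear systems of length $j$ are isomorphic by an isomorphism preserving the fundamental classes in stable homotopy.}

\medskip

Several ideas come from earlier work. Classification by a bordism class in a space approximating a manifold up to about half its dimension is the principle of Kreck's modified surgery \cite{Kreck}. Klein and Williams \cite{KW} use duality to place lifting obstructions in twisted stable homotopy. Sections of the counit $\Sigma^\infty\Omega^\infty D\to D$ occur in Klein's work on desuspension \cite{KleinModuli}. Our linear systems are a finite variant of the resolutions of Bousfield and Kan \cite{BK} and the coalgebras of Blomquist and Harper \cite{BH}.

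Sections \ref{linear} to \ref{low} contain the definitions and the statements. The map $X\to Z$ turns out to be $c$--connected, where $c=(j+1)k+1$. In Sections \ref{fibr} to \ref{morph} we recover $X$ from $Z$ and $t$, one Eilenberg--Mac\,Lane fibration at a time. In the top dimension $n=2c$, the space $Z$ does not even have the right middle homotopy group, and a quadratic obstruction appears, of the kind studied by Browder \cite{Browder} and Brown \cite{Brown}. We prove in Section \ref{top} that it vanishes. Section \ref{beyond} contains the examples.

\section{Linear systems}\label{linear}
We work in the $\infty$--categories of spaces and spectra, so fibres, quotients, limits and colimits are homotopy invariant. A spectrum is \emph{$m$--connective} if its homotopy groups vanish below degree $m$. A map of spaces or spectra is \emph{$m$--connected} if its fibres are $(m-1)$--connected. We write $P_kX$ for the $k$--type of a connected space $X$, and $\widehat C(X)$ for the chain complex of its universal cover.

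Fix $k\geq1$ and put
\[
c_j=(j+1)k+1 .
\]
Fix also a ring spectrum $R$. \emph{Either $R$ is the sphere spectrum $\sph$, or $k=1$ and $R=H\ZZ$.} Our results hold for both choices. If $N$ is an $m$--connective $R$--module and $m\geq k+1$, then
\begin{equation}\label{counit}
R\wedge\Omega^\infty N\longrightarrow N\quad\text{is $(m+k+1)$--connected.}
\end{equation}
Indeed, on $\pi_i$ this map is left inverse to the Hurewicz map of $\Omega^\infty N$. The latter is onto for $i\leq m+k$, by the theorem of Freudenthal or that of Hurewicz.

A \emph{module} $D$ over a connected space $T$ is a local system of $R$--modules on $T$. Taking the colimit over the universal cover of $T$ and applying $H\ZZ\wedge_R-$ gives a chain complex $\widehat C(D)$ over $\ZZ[\pi_1T]$, which we represent by a free complex. If $D$ is $m$--connective, so is $\widehat C(D)$, and $\HH_m\widehat C(D)=\pi_mD$. Hence $\widehat C$ detects equivalences between bounded below modules.

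A map $X\to T$ with fibres $F$ defines the module $R[X]$ with values $R\wedge F_+$. It has an augmentation to the constant module $R$. If $X\to T$ is an isomorphism on $\pi_1$, then $\widehat C(R[X])=\widehat C(X)$.

\begin{definition}
A \emph{linear system of length $1$} is a connected $k$--type $T$ together with an \emph{augmented module}, that is, a module $D$ over $T$ and a $(k+1)$--connected map $\varepsilon:D\to R$. A morphism $(T',D')\to(T,D)$ consists of a map $f:T'\to T$ and a map $D'\to f^*D$ over $R$. This defines an $\infty$--category $\mathbf L_1$.
\end{definition}

A connected space $X$ yields the system $L_1X=(P_kX,R[X])$. Conversely, let $Z_1(T,D)\to T$ have as its fibre over $x$ the fibre of $\Omega^\infty D_x\to\Omega^\infty R$ over $1$. A lift of $X\to T$ to $Z_1(T,D)$ is the same as a map $R[X]\to D$ over $R$. So $Z_1$ is right adjoint to $L_1$.

We now define $\mathbf L_j$ and adjoint functors $L_j$, $Z_j$ by induction, along with the proof of Lemma \ref{conn}. Each object $\DD$ of $\mathbf L_j$ has an underlying object $(T,D)$ of $\mathbf L_1$. The space $Z_j=Z_j\DD$ lies over $T$, and its fibre $\Phi_j$ is $k$--connected. The unit of the adjunction and the module map underlying the counit are denoted by
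\[
u:X\longrightarrow Z_jL_jX,\qquad \rho:R[Z_j]\longrightarrow D .
\]

\begin{definition}
A \emph{linear system of length $j+1$} is a system $\DD$ of length $j$ with a section of $\rho$, that is, a module map $s:D\to R[Z_j]$ and a homotopy $\rho s\simeq{\rm id}$. Thus $\mathbf L_{j+1}$ is the pullback, along $\DD\mapsto\rho$, of the $\infty$--category of arrows in $\mathbf L_1$ with a chosen section. We put
\[
L_{j+1}X=(L_jX,R[u]),\qquad Z_{j+1}(\DD,s)=Z_j\times_{Z_1(T,R[Z_j])}Z_1(T,D),
\]
where the pullback is formed using the unit of $L_1,Z_1$ and the map $Z_1(s)$.
\end{definition}

A morphism in $\mathbf L_j$ is an isomorphism if its underlying morphism in $\mathbf L_1$ is one. If $N$ is the cofibre of $s$ at a point of $T$, there is a fibre sequence
\begin{equation}\label{stage}
\Phi_{j+1}\longrightarrow\Phi_j\longrightarrow\Omega^\infty N .
\end{equation}

\begin{lemma}\label{conn}
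The following hold for every $j\geq1$.
\begin{enumerate}
\item $L_j$ is left adjoint to $Z_j$. The adjoint of $g:X\to Z_j\DD$ has the underlying morphism $\rho\circ L_1g$.
\item $\Phi_j$ is $k$--connected and $\rho$ is $(c_j+1)$--connected.
\item $u$ is $c_j$--connected and $\rho\circ R[u]\simeq{\rm id}$.
\end{enumerate}
\end{lemma}

\begin{proof}
First, (1) and (2) imply (3). By (1), $R[u]$ is a section of $\rho$, so its cofibre is $(c_j+1)$--connective. The fibres of $X$ and $Z_jL_jX$ over $P_kX$ are simply connected, and the Hurewicz theorem applies.

For $j=1$ we have seen (1). A point of $\Phi_1$ splits $D_x$ as $R\vee E$, with $E$ $(k+1)$--connective. It identifies $\Phi_1$ with $\Omega^\infty E$, and $\rho$ with the sum of ${\rm id}_R$ and the map \eqref{counit} for $E$. This gives (2).

Assume the lemma for $j$. Let $L_jX\to\DD$ be adjoint to $g$. Its refinements to a morphism $L_{j+1}X\to(\DD,s)$ are the homotopies over $(T,D)$ from $L_1g$ to $s\rho L_1g$. These are the factorizations of $L_1g$ through $s$, which by the case $j=1$ are the lifts of $g$ to $Z_{j+1}$. This proves (1).

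In \eqref{stage}, $N$ is equivalent to the fibre of $\rho$, so it is $(c_j+1)$--connective and $\Phi_{j+1}$ is $k$--connected. By Ganea's theorem \cite{Ganea}, the fibre of $\Phi_j/\Phi_{j+1}\to\Omega^\infty N$ is the join $\Phi_{j+1}*\Omega^{\infty+1}N$, which is $(c_j+k+1)$--connected. With \eqref{counit} it follows that
\[
R\wedge(\Phi_j/\Phi_{j+1})\longrightarrow N
\]
is $(c_j+k+2)$--connected. This is the map from the cofibre of $R[Z_{j+1}]\to R[Z_j]$ to the cofibre of $s$ induced by $\rho:R[Z_{j+1}]\to D$ and the identity of $R[Z_j]$. Hence the new $\rho$ is $(c_j+k+1)$--connected.
\end{proof}

We shall need to know which homotopy classes are lost first under $u$. Let $I_j$ be the kernel of $\pi_{c_j}X\to\pi_{c_j}Z_jL_jX$. The letter $h$, with or without indices, denotes elements of $\pi_{k+1}X$, and $\eta$ denotes the Hopf map or one of its suspensions.

\begin{lemma}\label{kernel}
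Let $X$ be a connected space.
\begin{enumerate}
\item $I_1$ is generated by the Whitehead products $[h_1,h_2]$ if $R=\sph$, and by the composites $h\circ\eta$ if $R=H\ZZ$.
\item Every element of $I_{j+1}$ is a sum of elements $[h,a]$ and, if $R=H\ZZ$, elements $a\circ\eta$, with $a\in I_j$.
\item Every stable spherical fibration over $X$ is trivial on each element of $I_j$.
\item $I_j$ contains the iterated products $[h_1,[h_2,\dots,[h_j,h_{j+1}]\dots]]$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may replace $X$ by the fibre $F$ of $X\to P_kX$, and $Z_j$ by $\Phi_j$. Let $(\Phi,F)$ be an $m$--connected pair, $m\geq k+1$. By Blakers and Massey \cite{BM}, the kernel of
\[
\pi_{m+k+1}(\Phi,F)\longrightarrow\pi_{m+k+1}(\Phi/F)=\pi^s_{m+k+1}(\Phi/F)
\]
is generated by the relative Whitehead products of $\pi_{k+1}F$ with $\pi_{m+1}(\Phi,F)$. Taking for $\Phi$ the cone on $F$ gives (1) for $R=\sph$. For $R=H\ZZ$, (1) is Whitehead's exact sequence $\Gamma(\pi_2F)\to\pi_3F\to\HH_3F$.

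For (2) take $\Phi=\Phi_j$ and $m=c_j$. In \eqref{stage} we now have $N=R\wedge(\Phi_j/F)$. An element of $I_{j+1}$ is the boundary of a class $x\in\pi_{m+k+1}(\Phi_j,F)$ coming from $(\Phi_{j+1},F)$, and such a class vanishes in $\pi_{m+k+1}N$. If $R=\sph$, then $x$ is a sum of relative Whitehead products. If $R=H\ZZ$, the image of $x$ in $\pi_{m+2}(\Phi_j/F)$ is null--homologous, so it equals $y\circ\eta$ for some $y\in\pi_{m+1}(\Phi_j/F)=\pi_{m+1}(\Phi_j,F)$. Subtracting the corresponding relative composite from $x$ leaves a sum of relative Whitehead products. Now take boundaries.

Whitehead products vanish in the classifying space $BG$ of stable spherical fibrations. Composition with $\eta$ vanishes on $\pi_2BG$, because $\pi_2BO\to\pi_2BG$ is onto and $\pi_3BO=0$. So (3) follows from (1) and (2) by induction.

Assertion (4) is clear for $j=1$. The image of $a\in I_j$ in $\Phi_{j+1}$ comes from the fibre of the principal fibration $\Phi_{j+1}\to\Phi_j$. This fibre acts on $\Phi_{j+1}$, so all Whitehead products with $a$ vanish there. Hence $[h,a]\in I_{j+1}$.
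\end{proof}

\section{$\PD$--complexes and twisted fundamental classes}\label{twists}
As in \cite{BB}, a \emph{$\PD^n$--complex} is a connected CW--complex $X$ with finitely presented fundamental group for which there are an orientation character $w$ and a class in $\HH_n(X,\ZZ^w)$ whose cap product gives isomorphisms $\HH^i(X,M)\cong\HH_{n-i}(X,M^w)$ for all $i$ and all coefficient modules $M$. Such a complex is finitely dominated \cite[Remark 2.2]{BB}.

We regard the Spivak fibration \cite{Spivak} of $X$ as a local system $\nu$ of spectra equivalent to $\sph$. It comes with a class $[X]\in\pi_n\colim_X\nu$ lifting the fundamental class. Duality takes the following form \cite{KleinDual}. For every local system $E$ of spectra on $X$, the map
\begin{equation}\label{duality}
\pi_0{\rm Map}(\nu,E)\longrightarrow\pi_n\colim_XE,\qquad b\longmapsto b_*[X],
\end{equation}
is bijective.

Let $r\geq0$ and let $A=\tau_{\leq r}\sph$ be the ring spectrum obtained from $\sph$ by killing the homotopy groups above degree $r$. A \emph{twist} on a space $Z$ is a local system $\omega$ of $A$--modules equivalent to $A$. Twists are classified by maps to $BGL_1A=P_{r+1}BG$. We write
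\[
Z^\omega=\colim_Z\omega,\qquad A_i(Z,\omega)=\pi_iZ^\omega,
\]
use the same notation for pairs, and often omit pullbacks of twists from the notation. The local system $\pi_0\omega$ has the form $\ZZ^w$. The truncation $A\to H\ZZ$ maps $t\in A_i(Z,\omega)$ to a class $\bar t\in\HH_i(Z,\ZZ^w)$. For $r=0$, a twist is an orientation system and $t=\bar t$.

A $\PD^n$--complex $X$ has the twist $\omega_X=A\wedge\nu$ and the class $[X]\in A_n(X,\omega_X)$.

\begin{lemma}\label{spivak}
Let $\omega$ be a twist on a $\PD^n$--complex $X$, and let $x\in A_n(X,\omega)$ be such that $\bar x$ is a fundamental class. Then there is an isomorphism $b:\omega_X\to\omega$ with $b_*[X]=x$.
\end{lemma}

\begin{proof}
By \eqref{duality} there is an $A$--linear map $b$ with $b_*[X]=x$. The map $\pi_0b$ of infinite cyclic local systems carries one fundamental class to another, so it is an isomorphism. Hence so is $b$.
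\end{proof}

Let $\mathbf{PD}^n_{(r)}$ be the following category. Its objects are the $\PD^n$--complexes. A morphism is a homotopy class of $(r+1)$--connected maps $f:Y\to X$ such that $f_*[Y]=[X]$ for some isomorphism $\omega_Y\cong f^*\omega_X$. By Lemma \ref{spivak}, its isomorphisms are exactly the homotopy equivalences. Maps of degree one are onto on fundamental groups, so all of them belong to $\mathbf{PD}^n_{(0)}$.

\section{Linear triples}\label{triples}
Fix $j\geq1$ and abbreviate $L_j$, $Z_j$, $c_j$ to $L$, $Z$, $c$. We assume
\[
3\leq n\leq2c,\qquad\text{and put}\qquad r=\max(0,n-c-1),\quad A=\tau_{\leq r}\sph .
\]
Then $n\leq c+r+1$ and $r\leq c-1$, and $r=c-1$ only if $n=2c$.

\begin{definition}
A \emph{linear triple} $(\DD,\omega,t)$ of formal dimension $n$ consists of a linear system $\DD$ of length $j$, a twist $\omega$ on $Z\DD$ and a class $t\in A_n(Z\DD,\omega)$. Let $(T,D)$ underlie $\DD$, put $C=\widehat C(D)$, and write $\rho$ also for the chain map $\widehat C(Z\DD)\to C$. The triple is \emph{nonsingular} if $\pi_1T$ is finitely presented and
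\begin{equation}\label{nonsing}
\HH^i(C,M)\longrightarrow\HH_{n-i}(C,M^w),\qquad\alpha\longmapsto\rho_*(\rho^*\alpha\cap\bar t\,),
\end{equation}
is bijective for all $i$ and all coefficient modules $M$.

A morphism $(\DD',\omega',t')\to(\DD,\omega,t)$ is a homotopy class of morphisms $\varphi:\DD'\to\DD$ such that $Z\varphi$ is $(r+1)$--connected and carries $t'$ to $t$ for some isomorphism $\omega'\cong(Z\varphi)^*\omega$. The nonsingular triples form the category $\mathbf{Trp}^n_{k,j}$.
\end{definition}

\begin{lemma}\label{extend}
For a $\PD^n$--complex $X$, the twist $\omega_X$ extends along $u:X\to ZLX$. Any isomorphism between the restrictions to $X$ of two twists on $ZLX$ extends as well.
\end{lemma}

\begin{proof}
The space $ZLX$ is obtained from $X$ by attaching cells of dimension at least $c+1$. Since $BGL_1A$ is a $c$--type, only the $(c+1)$--cells can obstruct the extension of $\omega_X$. They are attached by elements of $I_j$, so Lemma \ref{kernel}(3) applies. The second assertion holds because $GL_1A$ is a $(c-1)$--type.
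\end{proof}

Choose such an extension $\omega$ for each $X$. The triple $(LX,\omega,u_*[X])$ is nonsingular, since $\rho u_*\simeq{\rm id}$ turns \eqref{nonsing} into Poincar\'e duality for $X$. If $f$ is $(r+1)$--connected, so is $ZLf$, since $r+1\leq c$. By Lemma \ref{extend} we obtain a functor
\[
\tau_{k,j}:\mathbf{PD}^n_{(r)}\longrightarrow\mathbf{Trp}^n_{k,j},\qquad X\longmapsto(LX,\omega,u_*[X]),
\]
which is independent of the choices up to canonical isomorphism.

\begin{theorem}\label{main}
Let $j,k\geq1$ and $3\leq n\leq2(j+1)k+2$. Then $\tau_{k,j}$ is full and representative, and it reflects isomorphisms.
\end{theorem}

A functor with these properties is bijective on isomorphism classes. The case $j=1$, $R=\sph$ and the case $k=1$, $R=H\ZZ$ read as follows.

\begin{corollary}\label{quarter}
For $n\geq3$ and $k=\lceil(n-2)/4\rceil$, homotopy types of $\PD^n$--complexes correspond bijectively to isomorphism classes of nonsingular triples $((T,D),\omega,t)$, where $T$ is a $k$--type and $D$ an augmented module over $T$.
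\end{corollary}

\begin{corollary}\label{chains}
For $n\geq5$, homotopy types of $\PD^n$--complexes correspond bijectively to isomorphism classes of nonsingular triples whose linear system consists of a group $\pi$, an augmented chain complex over $\ZZ[\pi]$ and $\lceil n/2\rceil-3$ successive sections.
\end{corollary}

\begin{remark*}
To keep track of orientations, fix a base point of $T$ and a generator of $\ZZ^w$ over the corresponding fibre of $Z\DD$. The proof realizes a morphism of triples together with any prescribed isomorphism of twists carrying $t'$ to $t$. The realizing map can be made pointed, as the fibres of $X\to P_kX$ are simply connected. So the results hold for oriented homotopy types too.
\end{remark*}

\begin{proof}[Proof of Theorem \ref{main}]
If $Lf$ is an isomorphism, then $f$ induces isomorphisms of fundamental groups and of the homology of universal covers. So $f$ is a homotopy equivalence. The functor is representative by Proposition \ref{realize} and full by Proposition \ref{full}.
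\end{proof}

\section{$\PD^n$--complexes for $n\leq6$}\label{low}
Before turning to the proofs, we spell out the case $j=k=1$, $R=H\ZZ$, where $c=3$. A linear system is then a group $\pi$ and a non--negative free chain complex $C$ over $\ZZ[\pi]$ with $\HH_1C=0$ and an identification $\HH_0C=\ZZ$. Let $K(C)$ be the component of $1\in\HH_0C$ in the simplicial abelian group associated with $C$ by the Dold--Kan correspondence. The group $\pi$ acts on $K(C)$, and $Z$ is the Borel construction $K(C)_{h\pi}$.

\begin{corollary}\label{six}
For $3\leq n\leq6$, homotopy types of $\PD^n$--complexes correspond bijectively to isomorphism classes of nonsingular triples $((\pi,C),\omega,t)$ with $t\in A_n(K(C)_{h\pi},\omega)$. Here $A=H\ZZ$ for $n\leq4$, $A=\tau_{\leq1}\sph$ for $n=5$ and $A=\tau_{\leq2}\sph$ for $n=6$.
\end{corollary}

The twists are easy to list. The space $P_3BG$ is the product of the spaces $K(\ZZ/2,i)$ for $i=1,2,3$. Indeed, $K(\ZZ/2,1)$ splits off $BG$, and the remaining $k$--invariant is given by composition with $\eta$ on $\pi_2BG$, which is zero. So the isomorphism class of $\omega$ is given by classes in $\HH^i(C,\ZZ/2)$ for $1\leq i\leq r+1$.

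\begin{example}
Let $n=6$, let $\pi$ and $\omega$ be trivial, and let $C$ consist of one copy of $\ZZ$ in each of the degrees $0,2,4,6$. Then $Z=K(\ZZ,2)\times K(\ZZ,4)\times K(\ZZ,6)$, with fundamental cohomology classes $x,y,z$. A class $t$ is nonsingular if $xy$ and $z$ take the values $\pm1$ on $\bar t$. Fix generators and an orientation such that both values are $1$, and put $d=\langle x^3,\bar t\,\rangle$.

In the Atiyah--Hirzebruch spectral sequence, $Sq^2x^2=0$ shows that $A_6K(\ZZ,2)$ is an extension of $\ZZ$ by $\HH_4(K(\ZZ,2),\pi_2A)=\ZZ/2$. Also $A_6K(\ZZ,4)=0$. So there are two classes $t$ for each $d$. The only non--trivial orientation preserving automorphism of $\omega$ is $1+\eta^2x$. It adds $\eta^2(x\cap\bar t\,)$ to $t$, and this is non--zero exactly when $d$ is odd. We find two homotopy types with chosen generators for even $d$ and one for odd $d$, in agreement with the classification of spin $6$--manifolds \cite{Wall,Zhubr}.
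\end{example}

\section{Fibrations with Eilenberg--Mac\,Lane fibre}\label{fibr}
Let $Z'\to Z$ be a fibration of connected spaces with fibre $K=K(W,m)$, where $m\geq2$ and $W$ is a $\pi_1Z$--module. We view it as a pair $(Z,Z')$. The fundamental cohomology class $U\in\HH^{m+1}((Z,Z'),W)$ restricts to the $k$--invariant $\gamma\in\HH^{m+1}(Z,W)$.

Let $\omega$ be a twist on $Z$, trivialized at the base point. It is then trivialized over $K$, so the inclusion of the fibre induces a map on reduced stable homotopy,
\[
e:\pi^s_nK\longrightarrow A_n(Z',\omega).
\]
We also have the homomorphisms
\[
\Theta_i:A_i((Z,Z'),\omega)\longrightarrow\HH_{i-m-1}(Z,W^w),\qquad y\longmapsto U\cap\bar y .
\]

\begin{lemma}\label{thom}
Suppose $n\leq2m$ and $n\leq m+r+1$. Then $\Theta_n$ is injective. If $n<2m$, then $\Theta_{n+1}$ is injective. If $n=2m$, the boundary map sends $\ker\Theta_{n+1}$ into the image of $e$.
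\end{lemma}

\begin{proof}
The groups $A_*((Z,Z'),\omega)$ are the homotopy groups of the colimit of a local system on $Z$ with value $A\wedge\Sigma K$. Its lowest homotopy group is $W^w$, in degree $m+1$, and truncation to that group induces $\Theta$.

The homotopy group in degree $q+1$ is $\widetilde A_qK$. For $q\leq m+r+1$ this is a quotient of $\pi_q^sK$, since $\sph\to A$ is $(r+1)$--connected. By Freudenthal's theorem, $\pi^s_qK=0$ for $m<q<2m$. So the fibre of the truncation is $(n+1)$--connective, and it is $(n+2)$--connective if $n<2m$. The same then holds for its colimit. If $n=2m$, the group $\pi_{n+1}$ of this colimit is a quotient of $\pi^s_nK$, by the inclusion of the base point. The assertions follow from the long exact sequence.
\end{proof}

\section{Realizability of triples}\label{real}

\begin{proposition}\label{realize}
For $3\leq n\leq2c$, every nonsingular linear triple $(\DD,\omega,t)$ is isomorphic to the triple of a $\PD^n$--complex.
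\end{proposition}

\begin{proof}
Let $C=\widehat C(D)$. Starting with $Z^{(c)}=Z\DD$ and $t_c=t$, we construct a tower of fibrations $Z^{(m+1)}\to Z^{(m)}$, $m\geq c$, with fibres $K(W_m,m)$, and compatible classes $t_m\in A_n(Z^{(m)},\omega)$. We require that the composite
\[
\rho:\widehat C(Z^{(m)})\longrightarrow\widehat C(Z\DD)\longrightarrow C
\]
have $(m+1)$--connective fibre $N_m$. For $m=c$ this is Lemma \ref{conn}(2). By naturality of the cap product, $t_m$ defines the same isomorphisms \eqref{nonsing} as $t$.

Suppose $Z^{(m)}$ and $t_m$ are given, and put $W=W_m=\HH_{m+1}N_m$. By nonsingularity, $\rho^*$ is injective in all degrees. So there is an exact sequence
\[
0\longrightarrow\HH^{m+1}(C,W)\stackrel{\rho^*}{\longrightarrow}\HH^{m+1}(Z^{(m)},W)\longrightarrow{\rm Hom}_{\ZZ[\pi_1T]}(W,W)\longrightarrow0 .
\]
Choose a class $\gamma$ mapping to the identity of $W$. By nonsingularity again, we can change it by an element in the image of $\rho^*$ so that $\rho_*(\gamma\cap\bar t_m)=0$. Now $\rho_*$ is injective in degree $n-m-1$, because $n-m-1\leq m$. Hence
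\begin{equation}\label{orth}
\gamma\cap\bar t_m=0 .
\end{equation}
Let $Z^{(m+1)}\to Z^{(m)}$ be the fibration with $k$--invariant $\gamma$. The map $\Theta_n$ sends the image of $t_m$ in $A_n((Z^{(m)},Z^{(m+1)}),\omega)$ to the class \eqref{orth}. By Lemma \ref{thom} that image is zero, so $t_m$ lifts to a class $t_{m+1}$.

Consider the cofibre sequence
\[
N_{m+1}\longrightarrow N_m\longrightarrow\widehat C(Z^{(m)},Z^{(m+1)}).
\]
By the relative Serre spectral sequence over the universal cover, the last complex is $(m+1)$--connective with $\HH_{m+1}=W$. It has $\HH_{m+2}=0$, as $\HH_{m+1}K(W,m)=0$. By the choice of $\gamma$, the second map is an isomorphism on $\HH_{m+1}$. Thus $N_{m+1}$ is $(m+2)$--connective, and the induction continues.

Let $X$ be a CW--model of the limit of the tower, and $g:X\to Z\DD$ the projection. The map $X\to Z^{(m)}$ is $m$--connected. Therefore $\rho g_*:\widehat C(X)\to C$ is an equivalence, and the $t_m$ come from a class $x\in A_n(X,\omega)$. Under this equivalence, cap product with $\bar x$ is the map \eqref{nonsing}. So $X$ is a $\PD^n$--complex, and Lemma \ref{spivak} identifies $(g^*\omega,x)$ with $(\omega_X,[X])$.

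The adjoint $\varphi:LX\to\DD$ of $g$ is an equivalence on $k$--types, as $c>k$, and on chain complexes, by Lemma \ref{conn}(1). So it is an isomorphism of linear systems. Since $Z\varphi\circ u\simeq g$, Lemma \ref{extend} shows that it is an isomorphism $\tau_{k,j}X\cong(\DD,\omega,t)$.
\end{proof}

\section{Realizability of morphisms}\label{morph}
In the following lemma, $c\geq2$ and $r\geq0$ are any integers with $n\leq2c$ and $n\leq c+r+1$. Let $u:X\to Z$ be a $c$--connected map of connected spaces. We write its Moore--Postnikov tower as
\[
X\longrightarrow\cdots\longrightarrow Z^{(c+1)}\longrightarrow Z^{(c)}=Z,
\]
where $Z^{(m+1)}\to Z^{(m)}$ has fibre $K(W_m,m)$.

\begin{lemma}\label{lift}
Let $\omega$ be a twist on $Z$ and let $x\in A_n(X,\omega)$. If $n=2c$, assume that $e=0$ for the fibration $Z^{(c+1)}\to Z$. Let $Y$ be a $\PD^n$--complex and $g:Y\to Z$ an $(r+1)$--connected map, with an isomorphism $\omega_Y\cong g^*\omega$ for which $g_*[Y]=u_*x$. Then $g$ has a lift $f:Y\to X$ with $f_*[Y]=x$.
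\end{lemma}

\begin{proof}
Let $x_m\in A_n(Z^{(m)},\omega)$ be the image of $x$. We construct successive lifts $g_m:Y\to Z^{(m)}$ of $g_c=g$ with $g_{m*}[Y]=x_m$. Any such $g_m$ is $(n-m)$--connected. For $m=c$ this is part of the hypothesis, and for $m>c$ it follows from $n-m\leq\min(r,c-1)$. Put $W=W_m$. By duality in $Y$, the map
\begin{equation}\label{transfer}
\HH^i(Y,W)\longrightarrow\HH_{n-i}(Z^{(m)},W^w),\qquad\delta\longmapsto g_{m*}(\delta\cap\overline{[Y]}),
\end{equation}
is injective for $i=m+1$ and surjective for $i=m$.

Let $\gamma$ be the $k$--invariant of $Z^{(m+1)}\to Z^{(m)}$. The map \eqref{transfer} sends $g_m^*\gamma$ to $\gamma\cap\bar x_m$, which vanishes since $x_m$ comes from $Z^{(m+1)}$. So $g_m$ has a lift $g'$ to $Z^{(m+1)}$. Then
\[
x_{m+1}-g'_*[Y]=\partial y\qquad\text{for some }y\in A_{n+1}((Z^{(m)},Z^{(m+1)}),\omega).
\]
Each $\delta\in\HH^m(Y,W)$ is the difference class of $g'$ and a second lift $g''$. The two lifts define a map
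\[
(Y\times[0,1],Y\times\{0,1\})\longrightarrow(Z^{(m)},Z^{(m+1)})
\]
which pulls $U$ back to the suspension of $\pm\delta$. The image $y_\delta$ of the product of $[Y]$ with the class of the interval satisfies
\[
\partial y_\delta=g''_*[Y]-g'_*[Y],\qquad\Theta_{n+1}y_\delta=\pm g_{m*}(\delta\cap\overline{[Y]}).
\]
By the surjectivity of \eqref{transfer}, we can choose $\delta$ with $y-y_\delta\in\ker\Theta_{n+1}$. Then $\partial(y-y_\delta)=0$, by Lemma \ref{thom} and the assumption on $e$. Note that $n=2m$ forces $m=c$. So we may take $g_{m+1}=g''$.

The $g_m$ define a map $f$ to the limit $X$. It satisfies $f_*[Y]=x$, because $A_n(X,\omega)\cong A_n(Z^{(m)},\omega)$ for $m>n$.
\end{proof}

\begin{remark*}
The case $Z=P_{n-2}X$, $c=n-1$, $r=0$ of Lemma \ref{lift} is the fullness assertion of \cite[Theorem 3.1]{BB}.
\end{remark*}

We return to the values of $c$ and $r$ fixed in Section \ref{triples}.

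\begin{proposition}\label{full}
For $3\leq n\leq2c$, the functor $\tau_{k,j}$ is full.
\end{proposition}

\begin{proof}
Let $\varphi:\tau_{k,j}Y\to\tau_{k,j}X$ be a morphism. Apply Lemma \ref{lift} to $u_X:X\to ZLX$, $x=[X]$ and $g=Z\varphi\circ u_Y$. The assumption on $e$ is proved in Proposition \ref{edge} below. We obtain $f:Y\to X$ with $f_*[Y]=[X]$ and $u_Xf\simeq Z\varphi\circ u_Y$. Thus $Lf$ and $\varphi$ have homotopic adjoints, and $Lf\simeq\varphi$.

It remains to see that $f$ is $(r+1)$--connected. If $n<2c$, then $r+1<c$ and this follows from the connectivity of $g$ and $u_X$. Let $n=2c$, so that $r+1=c$. The map $u_X$ is $c$--connected and split injective on $\widehat C$. It is therefore bijective on the homology of universal covers up to degree $c$. As $g$ is $c$--connected, so is $f$, by the Hurewicz theorem.
\end{proof}

\section{The quadratic obstruction}\label{top}
In this section $n=2c$ and $A=\tau_{\leq c-1}\sph$. Let $X$ be a $\PD^n$--complex, let $Z=ZLX$, and let $\omega$ be the extension of $\omega_X$ to $Z$. Denote the fibre of $u:X\to Z$ by $G$, and put $W=\pi_cG$. The first stage $Z'\to Z$ of the Moore--Postnikov tower has fibre $K=K(W,c)$.

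\begin{proposition}\label{edge}
The map $e:\pi^s_{2c}K\to A_{2c}(Z',\omega)$ is zero.
\end{proposition}

Since $e$ factors through the universal cover of $Z'$, we replace $X$, $Z'$ and $Z$ by their universal covers. Then $Z'\to Z$ is principal. The topological abelian group $K$ acts on $Z'$ over $Z$, hence on the spectrum $Z'^\omega$. The map $e$ is given by the action on the class $1$ of the base point.

The group $\pi^s_{2c}K$ is generated by the Pontryagin products $v'v$ of elements $v,v'\in W=\pi^s_cK$. Indeed, the Hopf fibration $K*K\to\Sigma K\to BK$ gives $\pi_{2c+1}\Sigma K\cong W\otimes W$, and this group maps onto $\pi_{2c}^sK$ by Freudenthal's theorem. The product satisfies $v'v=(-1)^cvv'$.

Let $V$ be a simply connected pointed space with a twist $\omega$, trivialized at the base point. Let $a\in\pi_cV$ be such that $a^*\omega$ is trivial. The trivialization is unique up to homotopy, since $\pi_cGL_1A=0$. So $a$ defines a class $\langle a\rangle\in\pi_cV^\omega$. This class is natural in $V$, and it is additive in $a$, being the image of the stable class of the unique lift of $a$ to the fibre of $V\to BGL_1A$. Put $K_0=K(\ZZ,c)$, let $\iota$ generate $\pi_c^sK_0$, and define
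\[
\kappa(a)=\iota\wedge\langle a\rangle,\qquad\theta=\iota^2\wedge1\qquad\text{in }\pi_{2c}(K_0\wedge V^\omega).
\]

Now let $V=X$, and let $v\in W$ have image $a\in I_j\subset\pi_cX$. The class $\langle a\rangle$ maps to $v\cdot1$ in $\pi_cZ'^\omega$. An element $v'\in W$ gives a homomorphism $K_0\to K$, and so a map $K_0\wedge X^\omega\to K\wedge Z'^\omega\to Z'^\omega$. Under this map,
\begin{equation}\label{kappa}
\kappa(a)\longmapsto e(v'v),\qquad\theta\longmapsto e(v'^2).
\end{equation}
We shall compute $\kappa$ on the generators given by Lemma \ref{kernel}.

\begin{lemma}\label{wedge}
Let $V$ be a wedge of spheres of dimensions $d$ with $2\leq d\leq c-1$. Then the inclusion of the base point induces an isomorphism $\widetilde A_{2c}K_0\cong\pi_{2c}(K_0\wedge V^\omega)$. The same holds with $\sph$ in place of $A$ and a stable spherical fibration in place of $\omega$.
\end{lemma}

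\begin{proof}
The cofibre of $A\to V^\omega$ is a wedge of spectra $\Sigma^dA$. The numbers $2c-d$ and $2c+1-d$ lie strictly between $c$ and $2c$. In that range $\widetilde A_*K_0$ and $\pi^s_*K_0$ vanish, as in the proof of Lemma \ref{thom}.
\end{proof}

The next computation is modelled on the use of Wu classes in \cite{Browder,Brown}. For $h\in\pi_{k+1}X$, let $\sigma(h)\in\ZZ/2$ be the value of the conjugate square $\chi(Sq^{k+1})$ on the Thom class of $h^*\nu$.

\begin{lemma}\label{wu}
If $c=2k+1$, then $\kappa([h_1,h_2])=\sigma(h_1)\sigma(h_2)\,\theta$.
\end{lemma}

\begin{proof}
As $c$ is odd, the generator $\iota^2$ of $\pi^s_{2c}K_0$ has order at most $2$. The cofibre $Q$ of $\Sigma^\infty K_0\to\Sigma^cH\ZZ$ is $(2c+1)$--connective, with $\pi_{2c+1}Q=\pi^s_{2c}K_0$. The operation $Sq^{c+1}$ is non--zero on $\Sigma^cH\ZZ$ and zero on $K_0$. So it factors through $Q$ and induces an isomorphism $\pi_{2c+1}Q\cong\ZZ/2$.

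Let $J=S^{k+1}\times S^{k+1}$ and $V=S^{k+1}\vee S^{k+1}$. Let $\xi$ be the external sum of $h_1^*\nu$ and $h_2^*\nu$ over $J$. The Thom spectrum $J^\xi$ is $V^\xi\cup_\alpha e^{c+1}$, and $\alpha$ maps to $\pm\langle[h_1,h_2]\rangle$ in $\pi_cX^\omega$. By Lemma \ref{wedge}, $\iota\wedge\alpha$ is either $0$ or $\iota^2\wedge1$. It is zero precisely when
\[
\pi_{2c+1}(K_0\wedge J^\xi)\longrightarrow\pi_{2c+1}^s(K_0\wedge S^{c+1})=\HH_{c+1}(J^\xi)
\]
is onto, that is, when the map
\[
\HH_{c+1}(J^\xi)\longrightarrow\pi_{2c+1}(Q\wedge J^\xi)=\HH_0(J^\xi,\ZZ/2)
\]
is zero. This map is induced by $Sq^{c+1}\wedge{\rm id}$, so it is dual to $\chi(Sq^{2k+2})$ on the Thom class. By the Cartan formula its value is $\sigma(h_1)\sigma(h_2)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{edge}]
By \eqref{kappa}, $e$ is zero if $\kappa$ vanishes on $I_j$. There are three cases.

\emph{The case $j\geq2$.} By Lemma \ref{kernel}(2) it suffices to consider $[h,a]$ and, if $R=H\ZZ$, also $a\circ\eta$, with $a\in I_{j-1}\subset\pi_{c-k}X$. The twist $a^*\omega$ is trivial by Lemma \ref{kernel}(3). The class $[h,a]$ comes from the universal Whitehead product in $V=S^{k+1}\vee S^{c-k}$. The twist on $V$ is pulled back along the retraction $V\to S^{k+1}$. This retraction kills the Whitehead product, and by Lemma \ref{wedge} it is an isomorphism on the group containing $\kappa$. So $\kappa([h,a])=0$. The same argument with $S^{c-1}\to*$ gives $\kappa(a\circ\eta)=0$.

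\emph{The case $j=1$, $R=H\ZZ$.} Here $c=3$. By Lemma \ref{wedge} for $V=S^2$, the class $\kappa(h\circ\eta)$ comes from $\widetilde A_6K_0$, which is generated by $\iota^2$. The product map $S^3\times S^3\to K_0$ factors through the group multiplication of $S^3$. So $\iota^2$ comes from $\widetilde A_6S^3=\pi_3A=0$.

\emph{The case $j=1$, $R=\sph$.} Here $c=2k+1$. If $\sigma=0$, then $\kappa$ vanishes on $I_1$ by Lemma \ref{wu}. Otherwise choose $h$ with $\sigma(h)=1$.

Let $G_0$ be the fibre of the suspension map $S^{k+1}\to\Omega S^{k+2}$. The Whitehead square of the identity lifts to a class $g_0\in\pi_cG_0$. Now $G$ is the fibre of $F\to\Omega^\infty\Sigma^\infty F$, where $F$ is the $k$--connected cover of $X$. So $h$ induces a map $G_0\to G$. The image $v_0\in W$ of $g_0$ maps to $[h,h]\in\pi_cX$.

The product $[g_0,g_0]$ has order at most $2$, since $c$ is odd. By James \cite{James}, $G_0$ is $2$--locally the loop space $\Omega^2S^{2k+3}$. Hence $[g_0,g_0]=0$, and there is a map $S^c\times S^c\to G_0$ restricting to $g_0$ on both factors. Its composite to $K$ is determined by its effect on $\HH_c$, so it is the product of $v_0$ with itself. Consequently $e(v_0^2)$ comes from $A_{2c}(S^{k+1},h^*\omega)$. This group is zero, because $\pi_{2c}A=\pi_{2c-k-1}A=0$. Thus $e(v_0^2)=0$.

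By Lemma \ref{kernel}(1), Lemma \ref{wu} and \eqref{kappa}, the class $e(v'v)$ is a multiple of $e(v'^2)$ for all $v,v'\in W$, and $e(v'v_0)=e(v'^2)$. Therefore
\[
e(v'^2)=e(v'v_0)=-e(v_0v')
\]
is a multiple of $e(v_0^2)=0$. It follows that $e(v'v)=0$ for all $v$ and $v'$.
\end{proof}

This completes the proof of Theorem \ref{main}.

\section{Sharpness of the range}\label{beyond}
A stably framed manifold $X$ has a fundamental class in the untwisted stable homotopy of $(ZLX)_+$. It determines the classes with coefficients in all Postnikov sections of $\sph$. For $j=1$, the examples below are of the kind detected by the Bianchi--Massey tensor, which is also computed from a bounding manifold in \cite{CN}.

\begin{theorem}\label{sharp}
For all $j,k\geq1$ there are closed $k$--connected stably framed manifolds of dimension $2(j+1)k+3$ which are not homotopy equivalent, although their linear systems of length $j$ are isomorphic by an isomorphism preserving the fundamental classes in stable homotopy.
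\end{theorem}

\begin{proof}
Put $n=2c+1$. Let $N_0$ be the boundary connected sum of $2j+2$ copies of $S^{k+1}\times D^{n-k}$, and let $X_0=\partial N_0$. Then $N_0$ is homotopy equivalent to a wedge $V$ of spheres $y_1,\dots,y_{2j+2}$ of dimension $k+1$. The map $X_0\to V$ is $(n-k-1)$--connected. Since $k+1<c$ and $c+1<n-k-1$, we have $\HH_cX_0=\HH_{c+1}X_0=0$. Consider the elements
\[
a=[y_1,[y_2,\dots,y_{j+1}]\dots],\qquad a'=[y_{j+2},[y_{j+3},\dots,y_{2j+2}]\dots]
\]
of $\pi_cV=\pi_cX_0$.

\emph{Construction.} Represent $a$ and $a'$ by disjoint embedded spheres in $X_0$. Attach $(c+1)$--handles along them in such a way that the stable framing extends. We obtain a manifold $N=N_0\cup B$, where $B$ is a framed bordism from $X_0$ to the $k$--connected manifold $X_1=\partial N$.

The intersection form on $\HH_{c+1}N=\HH_{c+1}B=\ZZ^2$ is the linking matrix of the two framed spheres. We can make it the standard hyperbolic form. Indeed, connected sum of one sphere with a meridian of the other changes the off--diagonal entries by $\pm1$. The diagonal entries vanish if $c$ is even. If $c$ is odd they are even, as $N$ is stably framed. In that case, changing the framing of a handle by the stably trivial clutching function of the tangent bundle of $S^{c+1}$ changes its entry by $\pm2$.

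\emph{The triples agree.} The form is unimodular, so $\HH_{c+1}B\to\HH_{c+1}(B,X_1)$ is bijective. For $i=0,1$, it follows that $\HH_{c+1}X_i=0$ and that $X_i\to B$ is a homology isomorphism in all other degrees. By Lemma \ref{kernel}(4), $u:X_0\to ZLX_0$ extends over $B$. Let $g$ be the restriction of this extension to $X_1$. The composite
\[
\HH_*B\longrightarrow\HH_*ZLX_0\stackrel{\rho_*}{\longrightarrow}\HH_*X_0
\]
is a retraction, so $\rho_*g_*:\HH_*X_1\to\HH_*X_0$ is bijective. By Lemma \ref{conn}(1), the adjoint $LX_1\to LX_0$ of $g$ is an isomorphism. The framed bordism $B$ shows that it preserves the fundamental classes.

\emph{A relation in a Postnikov section.} Let $P=P_{c-1}V$, and let
\[
\gamma\in\HH^{c+1}((P,V),\pi_cV\otimes\QQ)\cong\HH^{c+1}(P,\pi_cV\otimes\QQ)
\]
be the next rational $k$--invariant of $V$. We use the standard rational model of a wedge of spheres \cite{FHT}. The rational homotopy Lie algebra of $V$ is the free graded Lie algebra $\mathfrak l=\bigoplus_i\mathfrak l_i$ on the $y$'s, placed in degree $k$. Here $i$ is the word length, so $\pi_cV\otimes\QQ=\mathfrak l_{j+1}$. The minimal model of $V$ is the Chevalley--Eilenberg algebra $C^*(\mathfrak l)$, and that of $P$ is the subalgebra $C^*(\mathfrak l/\mathfrak l_{>j})$.

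Embed $\mathfrak l$ in the free associative algebra $\mathcal U$, and let $\tr:\mathcal U\to\mathcal U/[\mathcal U,\mathcal U]$ be the quotient by the span of the graded commutators. The identity of $\mathfrak l_i$ defines an element $\alpha_i\in C^*(\mathfrak l)\otimes\mathcal U$ of total degree $1$. With suitable signs, the differential of $C^*(\mathfrak l)$ is given by
\[
d\alpha_i+\sum_{p+q=i}\alpha_p\alpha_q=0 .
\]
The element $\alpha=\alpha_1+\dots+\alpha_j$ has coefficients in the model of $P$. Its curvature $\Omega=d\alpha+\alpha^2$ has no terms of word length at most $j$. Its term of length $j+1$ is $-d\alpha_{j+1}$, which represents $\pm\gamma$. Taking the terms of length $2j+2$ in the Chern--Simons identity
\[
\tr\,\Omega^2=d\,\tr\big(\alpha\,d\alpha+\tfrac23\alpha^3\big),
\]
we obtain
\begin{equation}\label{cs}
\tr\,\gamma^2=0\quad\text{in }\HH^{2c+2}(P,\mathcal U/[\mathcal U,\mathcal U])\cong\HH^{2c+2}((P,V),\mathcal U/[\mathcal U,\mathcal U]).
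\end{equation}

\emph{The manifolds differ.} Since $N\simeq V\cup_ae^{c+1}\cup_{a'}e^{c+1}$, the map $V\to P$ extends to $q:N\to P$. The class $q^*\gamma$ takes the values $\pm a$ and $\pm a'$ on the two handles.

Suppose $X_1\simeq X_0$. Every map $X_0\to P$ factors through $X_0\to V$, since $P$ is a $(c-1)$--type. Every map $V\to P$ can be deformed into $V\subset P$, since $k+1<c$. So $q$ is homotopic to a map of pairs $(N,X_1)\to(P,V)$. Evaluate \eqref{cs} on the image of the fundamental class of $(N,X_1)$. The intersection form is hyperbolic, and the two cross terms have the same trace because $\gamma$ has even total degree. We obtain $2\tr(aa')=0$.

However, $a$ and $a'$ are multilinear in disjoint sets of letters. So the cyclic word $y_1y_2\cdots y_{2j+2}$ occurs in $aa'$ exactly once, with coefficient $\pm1$, and $\tr(aa')\neq0$. This contradiction shows that $X_0$ and $X_1$ are not homotopy equivalent.
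\end{proof}

\end{document}
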